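# The sharp well-posedness threshold for generalized SQG equations in borderline spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jolly, Kumar and Martinez proved that the generalized SQG equation with velocity $-\nabla^\perp\Lambda^{\beta-2}p(\Lambda)\theta$, $1<\beta<2$, is locally well-posed in $H^{1+\beta}(\mathbb R^2)$ if $\int_1^\infty p(z)^2\,dz/z<\infty$. We show that, under a mild doubling assumption on $p$, this condition is necessary and sufficient for every $0<\beta<2$. When it fails, a generic datum in $H^{1+\beta}$ has no local solution, even in $B^\beta_{\infty,\infty}$. This includes the unregularized equation $p\equiv1$. We find the exact threshold in a whole scale of weighted $L^2$-based Besov spaces. For $1<\beta<2$ we also show that no logarithmic regularization restores well-posedness in critical or subcritical $L^r$-based spaces with $r\ne2$.

## 1. Introduction

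We consider real solutions on $\mathbb R^2$ of
$$\partial_t\theta+U\theta\cdot\nabla\theta=0,\qquad U=-\nabla^\perp m(D),\qquad m(\xi)=|\xi|^{\beta-2}p(|\xi|),\tag{1}$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. Throughout, $0<\beta<2$ and
$$p\in C^1((0,\infty);\mathbb R),\qquad \sup_{z>0}\big(|p(z)|+z|p'(z)|\big)<\infty.\tag{H}$$
The model case is $p(z)=\log^{-\mu}(e+z^2)$ with $\mu\ge0$. For $\mu=0$, (1) is the generalized SQG equation, whose scaling-critical Sobolev space is $H^{1+\beta}$.

### 1.1 Previous results

**Well-posedness.** Chae and Wu [CW] proved local existence and uniqueness in $H^{1+\beta}$ for $\beta\le1$ and $\mu>1/2$. Jolly, Kumar and Martinez [JKM] proved Hadamard well-posedness in $H^{1+\beta}$ for $1<\beta<2$. They assume that $p$ is smooth, positive and bounded, that $z|p'|\lesssim\sqrt p$, and that $\int_1^\infty p^2\,dz/z<\infty$. They note that their method also covers $B^{1+\beta}_{2,1}$ when $p\equiv1$. They leave open the case $p\equiv1$ in $H^{1+\beta}$, and they ask about $L^r$-based Besov spaces. Kumar and Martinez [KM] extended the theory to frequency-weighted Sobolev spaces and mild dissipation, under a condition they call putatively sharp.

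**Ill-posedness for $\beta\le1$.** For the Euler equation ($\beta=0$), critical ill-posedness is due to Bourgain and Li [BL]; see also [EJ]. Kwon [Kw] extended it to $\mu\le1/2$, and Cozzi, Harrison and Radke [CHR] to logarithmically refined spaces. For SQG in $H^2$, it is due to Jeong and Kim [JK] and to Córdoba and Martínez-Zoroa [CM1]. Jeong and Kim remark that their proof extends to $0<\beta<1$ and to slight logarithmic regularizations.

**Ill-posedness for $1<\beta<2$.** For $p\equiv1$, ill-posedness is known in Hölder spaces [CM2] and in $H^s$ for $\beta+\frac12<s<1+\beta$ [CLM]. To my knowledge, neither the endpoint $s=1+\beta$ nor the sharpness of the condition in [JKM] has been settled.

### 1.2 Results

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge3/2$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$.

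A *weight* is a sequence with $\omega_0=1$ and $\omega_j\le\omega_{j+1}\le\kappa\omega_j$ for some $\kappa\ge2$. For $1\le q<\infty$, define the space $X=X^\omega_q$ and the norm $Y$ by
$$d_j(f)=2^{(1+\beta)j}\|\Delta_jf\|_2,\qquad \|f\|_X=\|(\omega_jd_j(f))_{j\ge0}\|_{\ell^q},\qquad \|f\|_Y=\sup_j\omega_j2^{\beta j}\|\Delta_jf\|_\infty.$$
Bernstein's inequality gives $X\subset Y\subset B^\beta_{\infty,\infty}$. If $\omega\equiv1$, then $X=B^{1+\beta}_{2,q}$ and $Y=B^\beta_{\infty,\infty}$.

With $q'$ the conjugate exponent, the threshold condition is
$$(p_j/\omega_j)_{j\ge0}\in\ell^{q'},\qquad\text{where } p_j=\Big(\int_{2^j}^{2^{j+1}}p(z)^2\,\frac{dz}z\Big)^{1/2}.\tag{L}$$
For $X=H^{1+\beta}$, it says exactly that $\int_1^\infty p^2\,dz/z<\infty$. Weak solutions are the usual $L^\infty_tL^2_x$ ones; see Section 3.

**Theorem 1 (sufficiency).** *Assume (L). There is $c>0$ such that, for every $A>0$, each datum with $\|\theta_0\|_X\le A$ has a solution in $C([0,c/A];X)$. It is unique among weak solutions bounded in $B^\beta_{\infty,\infty}$, and it depends continuously on $\theta_0$.*

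For the converse we assume that there are $z_0,C_0>0$ with
$$0\le p(z')\le C_0\,p(z)\qquad\text{for } z_0\le z\le z'\le2z.\tag{D}$$
This holds if, for large $z$, $p$ is positive and either is monotone or satisfies $z|p'|\lesssim p$.

**Theorem 2 (necessity).** *Assume (D), and suppose that (L) fails.*

1. *For every $\delta>0$ there is a Schwartz datum with $\|\theta_0\|_X<\delta$ whose solution is smooth on an interval $[0,t_*]$, with $t_*<\delta$, and satisfies $\|\theta(t_*)\|_Y>1/\delta$.*
2. *For all $\theta_0$ in a dense $G_\delta$ subset of $X$, there is no weak solution in $L^\infty(0,T;Y)$ for any $T>0$. In particular, there is none in $L^\infty(0,T;X)$.*
3. *For every $f\in X$ and $\delta>0$ there is $\theta_0\in C_c^\infty$ with $\|\theta_0-f\|_X<\delta$ whose smooth solution satisfies $\|\theta(t)\|_X>1/\delta$ at some $t<\delta$.*

**Theorem 3 ($L^r$-based spaces).** *Let $1<\beta<2$. Assume that $p(z)>0$ for large $z$ and that $zp'(z)/p(z)\to0$ as $z\to\infty$. Let $1\le r\le\infty$, $r\ne2$, and $s\ge\beta+2/r$. Let $\mathcal X=L^2\cap B^s_{r,q}$ with $1\le q\le\infty$, or $\mathcal X=L^2\cap W^{s,r}$ with $1<r<\infty$. Then, for all $\theta_0$ in a dense $G_\delta$ subset of $\mathcal X$, there is no weak solution in $L^\infty(0,T;B^s_{r,\infty})$ for any $T>0$.*

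In the model case $p_j\asymp(1+j)^{-\mu}$, so the three theorems give the following classification.

**Corollary.** *Let $p(z)=\log^{-\mu}(e+z^2)$ with $\mu\ge0$.*

* *For $0<\beta<2$, equation (1) is locally well-posed in $H^{1+\beta}$ if and only if $\mu>1/2$.*
* *For $0<\beta<2$, $1<q<\infty$ and $\omega_j=(1+j)^\nu$ with $\nu\ge0$, it is locally well-posed in $X^\omega_q$ if and only if $\mu+\nu>1-1/q$.*
* *For $1<\beta<2$, $1\le q<\infty$ and $1\le r\le\infty$, it is locally well-posed in the critical space $L^2\cap B^{\beta+2/r}_{r,q}$ if and only if $r=2$ and either $q=1$ or $\mu>1-1/q$.*

Theorem 1 contains the main theorem of [JKM], with weaker assumptions on $p$ and a larger uniqueness class. For $q=2$ it overlaps with [KM]. The main new results are Theorems 2 and 3, which answer the two questions of [JKM] mentioned above. The case $r=\infty$, $p\equiv1$ of Theorem 3 overlaps with [CM2]. I do not claim that (L) is necessary without (D).

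**Method.** Theorem 2 uses odd–odd bubbles at many scales around a hyperbolic point, as in [BL, EJ, JK], and approximates the velocity there by a linear field, as in [KS]. Two further ingredients handle singular velocities and general $p$. First, we impose the sign condition on the Fourier transform, where diagonal strains preserve it, so no information about the kernel of $U$ is needed. Second, we compare the solution with an explicit sum of strained bubbles directly in a borderline norm.

Theorem 3 exploits dispersion along a background gradient. Dispersive mechanisms for ill-posedness also appear in [CM2, CJO, KL].

## 2. Bilinear estimates

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and call $\operatorname{supp}\hat f$ the spectrum of $f$. Put
$$\|f\|_Z=\sup_jd_j(f),\qquad V(f)=\|f\|_Z+\int|\eta|^2|m(\eta)||\hat f(\eta)|\,d\eta.$$
Both $X$ and $H^3$ embed in $Z$, and $Z\subset H^1$.

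If $f$ has spectrum in $\{|\xi|\le\Xi\}$ with $\Xi\ge1$, the Cauchy–Schwarz inequality on dyadic annuli gives
$$\|Uf\|_\infty\lesssim\Xi^\beta\|f\|_2,\qquad \|\nabla^2f\|_\infty\lesssim\int|\eta|^2|\hat f|\lesssim\Xi^{2-\beta}\|f\|_Z,\qquad \|\nabla^2Uf\|_\infty\lesssim\Xi\|f\|_Z.\tag{2}$$
For general $f$, the same argument and Hölder's inequality give
$$\|\nabla Uf\|_\infty\lesssim V(f)\lesssim\|f\|_Z+\sum_{j\ge0}p_j\big(d_j(f)+d_{j+1}(f)\big)\lesssim\big(1+\|(p_j/\omega_j)\|_{\ell^{q'}}\big)\|f\|_X.\tag{3}$$

Define
$$\mathcal N(f,g)=Uf\cdot\nabla g,\qquad \mathcal B(f,g)=\mathcal N(f,g)+\mathcal N(g,f),\qquad Q_g(w)=\langle\mathcal N(w,g),w\rangle.$$
By (2), $U$ maps $Z$ to $L^\infty$. Hence $\mathcal N:Z\times Z\to L^2$ is bounded, and $\langle\mathcal N(f,g),h\rangle=-\langle\mathcal N(f,h),g\rangle$ for $f,g,h\in Z$. The bilinear symbol of $\mathcal B$ is
$$b(\eta,\zeta)=(\eta^\perp\cdot\zeta)\big(m(\eta)-m(\zeta)\big).$$

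The next lemma is a critical form of the commutator cancellation of [CCCGW].

**Lemma 4.** *We have $|Q_g(w)|\lesssim\|g\|_Z\|w\|_2^2$, so $Q_g$ extends to $L^2$. For $g\in Z$ and $w\in L^2$, $Q_{S_ng}(w)\to Q_g(w)$. If $g\in H^3$, then $Q_g$ is sequentially weakly continuous on $L^2$.*

*Proof.* Writing $\xi=\eta+\zeta$, we have
$$Q_g(w)=-\tfrac12\langle\mathcal B(w,w),g\rangle=c\iint b(\eta,\zeta)\hat w(\eta)\hat w(\zeta)\overline{\hat g(\xi)}\,d\eta\,d\zeta.$$
By symmetry we may restrict to $|\eta|\le|\zeta|$. There are two regions.

* If $|\xi|\le|\zeta|/2$, then $|\eta|\ge|\zeta|/2$. Since $\eta^\perp\cdot\zeta=\xi^\perp\cdot\zeta$ and $m(\eta)=m(\zeta-\xi)$, (H) gives $|b|\lesssim|\xi|^2|\zeta|^{\beta-2}$.
* Otherwise $|\xi|\asymp|\zeta|$ and $|b|\lesssim|\eta|^{\beta-1}|\zeta|$.

For $k\in\mathbb Z$, let $A_k=\{2^k\le|\xi|<2^{k+1}\}$ and $w_k=\|\hat w\|_{L^2(A_k)}$. Then $\|\hat g\|_{L^2(A_k)}\lesssim2^{-(1+\beta)k}\|g\|_Z$. Apply Young's inequality with the factor of lowest frequency in $L^1$, and use $\|\cdot\|_{L^1(A_l)}\lesssim2^l\|\cdot\|_{L^2(A_l)}$. The integral of the absolute value is at most
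$$C\|g\|_Z\sum_{l\le k}\Big(2^{(2-\beta)(l-k)}(w_{k-1}+w_k)w_k+2^{\beta(l-k)}w_lw_k\Big)\lesssim\|g\|_Z\|w\|_2^2.$$
The second assertion follows by dominated convergence.

For the third, we may assume by density that $\hat g\in C_c^\infty$. On $\{|\eta|,|\zeta|\le\Xi\}$ the kernel is square integrable, because $\beta>0$. This part of the form is therefore weakly continuous. For large $\Xi$ the rest lies in the first region and is at most $C_g\Xi^{\beta-2}\|w\|_2^2$. ∎

Put $\Sigma_j(g)=\sum_{l\ge j-3}\|\Delta_lg\|_2$. Since $\omega_j\le\kappa^3\omega_l$ for $l\ge j-3$, Young's inequality gives
$$\big\|\big(\omega_j2^{(1+\beta)j}\Sigma_j(g)\big)_j\big\|_{\ell^q}\le C(\beta,\kappa)\|g\|_X.\tag{4}$$

**Lemma 5.** *For $f,g\in H^3$ and $j\ge0$,*
$$\big|\langle\Delta_j\mathcal B(f,g)-\Delta_j\mathcal B(S_{j-4}g,f),\Delta_jg\rangle\big|\lesssim V(f)\,\Sigma_j(g)\,\|\Delta_jg\|_2,\tag{5}$$
$$\big|\langle\Delta_j\mathcal N(g,g),\Delta_jg\rangle\big|\lesssim V(g)\,\Sigma_j(g)\,\|\Delta_jg\|_2.\tag{6}$$

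*Proof.* Write $f'=S_{j-4}f$ and $f''=f-f'$, and likewise for $g$. Since $\Delta_j\mathcal B(f',g')=0$,
$$\Delta_j\mathcal B(f,g)=\Delta_j\mathcal B(f',g)+\Delta_j\mathcal B(g',f)+\Delta_j\mathcal B(f'',g'').$$

The last term is a sum of terms $\Delta_j\mathcal B(\Delta_kf,\Delta_lg)$ with $k,l\ge j-3$ and $|k-l|\le6$. By (2), its $L^2$ norm is at most $C\|f\|_Z\Sigma_j(g)$.

The first term vanishes for $j<4$. For $j\ge4$, write it as $\mathcal B(f',\Delta_jg)+\mathcal C_j$. We have $\langle\mathcal B(f',\Delta_jg),\Delta_jg\rangle=Q_{f'}(\Delta_jg)$, which Lemma 4 controls. If $\varphi_j$ is the symbol of $\Delta_j$, then $\mathcal C_j$ is the bilinear expression in $(f',g)$ with symbol
$$\big(\varphi_j(\eta+\zeta)-\varphi_j(\zeta)\big)b(\eta,\zeta).$$
For $\eta$ in the spectrum of $f'$, this symbol vanishes unless $0.4\le2^{-j}|\zeta|\le1.6$, and it is bounded by
$$C|\eta|^2\big(|m(\eta)|+2^{(\beta-2)j}\big).$$
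Young's inequality and (2) give $\|\mathcal C_j\|_2\lesssim V(f)\Sigma_j(g)$. This proves (5).

When $f=g$, the first two terms of the decomposition coincide, and (6) follows. ∎

## 3. Weak solutions

A *weak solution* on $[0,T]$ is a weakly continuous map $\theta:[0,T]\to L^2$ such that
$$\langle\theta(t),g\rangle=\langle\theta_0,g\rangle+\int_0^tQ_g(\theta(t'))\,dt'\qquad\text{for all } g\in H^3.\tag{7}$$
A weak solution bounded in $Z$ satisfies (1) in $L^\infty_tL^2_x$, so it is Lipschitz in time with values in $L^2$.

**Compactness.** Let $\theta^n$ be weak solutions that are uniformly bounded in $L^2$. By Lemma 4, the functions $\langle\theta^n(t),g\rangle$ are equi-Lipschitz for each $g\in H^3$. By Arzelà–Ascoli, a subsequence converges weakly in $L^2$ at every time. The limit is a weak solution, because $Q_g$ is weakly continuous. The same conclusion holds if each $g$ with compact spectrum satisfies (7) for all large $n$.

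**Lemma 6.** *A weak solution bounded in $B^\beta_{\infty,\infty}$ has constant $L^2$ norm.*

*Proof.* With $g=S_j^2\theta$, we have $\frac12\frac d{dt}\|S_j\theta\|_2^2=Q_g(\theta)$. We claim that
$$|Q_g(\theta)|\lesssim M\|\theta\|_2\,2^{-j}\|\nabla S_j\theta\|_2,\qquad M=\|\theta\|_{B^\beta_{\infty,\infty}}.$$
The right side is uniformly bounded and tends to zero at each time as $j\to\infty$, so the claim implies the lemma. To prove the claim, we may replace $\theta$ by $S_n\theta$ with $n>j$ and then let $n\to\infty$. So assume that $\theta$ has compact spectrum, and put $u=U\theta$.

If $\beta\ge1$, antisymmetry and spectral supports give
$$Q_g(\theta)=\langle S_{j+4}u\cdot\nabla g,\theta-g\rangle+\sum_{k\ge j+5}\langle\Delta_ku\cdot\nabla g,\theta-S_{k-4}\theta\rangle.$$
Estimate the three factors in $L^2$, $L^2$ and $L^\infty$. The result is at most $CM\|\theta\|_2\|\nabla g\|_2\sum_{k\ge j}2^{(\beta-1)k}2^{-\beta k}$, as required.

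If $\beta<1$, we argue as in [CET]. We have $Q_g(\theta)=\langle S_j(u\theta)-S_ju\,S_j\theta,\nabla S_j\theta\rangle$. Let $k_j$ be the kernel of $S_j$ and let $\delta_yf=f(\cdot-y)-f$. Then
$$S_j(u\theta)-S_ju\,S_j\theta=\int k_j(y)\,\delta_yu\,\delta_y\theta\,dy-(u-S_ju)(\theta-S_j\theta).$$
Since $\|\delta_yu\|_2\lesssim|y|^{1-\beta}\|\theta\|_2$ and $\|\delta_y\theta\|_\infty\lesssim M|y|^\beta$, this has $L^2$ norm at most $C2^{-j}M\|\theta\|_2$. ∎

**Lemma 7.** *Let $\theta$ be a weak solution bounded in $B^\beta_{\infty,\infty}$. Let $v\in C_tL^2$ be bounded in $Z$ and satisfy $\partial_tv+\mathcal N(v,v)=R\in L^\infty_tL^2$. Then*
$$\|\theta(t)-v(t)\|_2\le\Big(\|\theta(0)-v(0)\|_2+\int_0^t\|R\|_2\Big)\exp\Big(C\int_0^t\|v\|_Z\Big).$$

*Proof.* Test the equation for $\theta$ with $S_nv$ and let $n\to\infty$, using Lemma 4. This gives
$$\tfrac d{dt}\langle\theta,v\rangle=Q_v(\theta)-\langle\mathcal N(v,v),\theta\rangle+\langle R,\theta\rangle.$$
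Put $w=\theta-v$. By antisymmetry and density, $Q_v(\theta)-\langle\mathcal N(v,v),\theta\rangle=Q_v(w)$. Also $\|\theta\|_2$ is constant and $\frac12\frac d{dt}\|v\|_2^2=\langle R,v\rangle$. Hence
$$\tfrac12\tfrac d{dt}\|w\|_2^2=-Q_v(w)-\langle R,w\rangle.$$
Lemma 4 and Gronwall's inequality finish the proof. ∎

The next lemma turns norm inflation at zero into generic nonexistence, with no gluing construction.

**Lemma 8.** *Let $\mathcal X$ be a Banach space, continuously embedded in $L^2$, with a translation-invariant norm. Let $\|f\|_{\mathcal Y}=\sup_jc_j\|\Delta_jf\|_r$, where $c_j\ge2^{(\beta+2/r)j}$. For $k\in\mathbb N$, let $E_k$ be the set of data in $\mathcal X$ that have a weak solution on $[0,1/k]$ with $\sup_t\|\theta(t)\|_{\mathcal Y}\le k$.*

*Suppose that $0$ is not an interior point of any $E_k$. Then every $E_k$ is closed and nowhere dense. The data with no weak solution in $L^\infty(0,T;\mathcal Y)$ for any $T>0$ form a dense $G_\delta$ subset of $\mathcal X$.*

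*Proof.* The $\mathcal Y$ norm controls the $B^\beta_{\infty,\infty}$ norm. It is lower semicontinuous under weak $L^2$ convergence, by Fatou's lemma, since each $\Delta_jf$ then converges pointwise. Lemma 6 and compactness therefore give the following property: if $f_n\in E_k$ and $f_n\rightharpoonup f\in\mathcal X$ weakly in $L^2$, then $f\in E_k$. In particular, $E_k$ is closed.

Suppose that $E_k$ contains the ball of radius $\delta$ about some $f$. Let $\|h\|_{\mathcal X}<\delta$ and $|x_n|\to\infty$. The function $f(\cdot+x_n)+h$ is a translate of $f+h(\cdot-x_n)\in E_k$, so it lies in $E_k$. It converges weakly in $L^2$ to $h$, so $h\in E_k$. Thus $0$ is an interior point of $E_k$, a contradiction.

By weak continuity in time, a bound on $\|\theta(t)\|_{\mathcal Y}$ for almost every $t$ holds for every $t$. The set in the last assertion is therefore $\mathcal X\setminus\bigcup_kE_k$, and Baire's theorem applies. ∎

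## 4. Proof of Theorem 1

Let $\Pi_n$ be the orthogonal projection onto frequencies $|\xi|\le n$. The ordinary differential equation
$$\partial_t\theta^n+\Pi_n\mathcal N(\theta^n,\theta^n)=0,\qquad\theta^n(0)=\Pi_n\theta_0$$
in $\Pi_nL^2$ conserves the $L^2$ norm, so it has a global solution. The projection disappears when the $j$th block of the equation is paired with $\Delta_j\theta^n$. By (6) and (4), every space $\tilde X=X^{\tilde\omega}_{\tilde q}$ satisfies
$$\|\theta^n(t)\|_{\tilde X}\le\|\theta_0\|_{\tilde X}+C_{\tilde X}\int_0^tV(\theta^n)\,\|\theta^n\|_{\tilde X}\,dt'.\tag{8}$$

By (3) and (L), $V\lesssim\|\cdot\|_X$. Taking $\tilde X=X$ gives $\|\theta^n(t)\|_X\le2A$ for $t\le T=c/A$. Applying (8) again gives
$$\sup_{t\le T}\|\theta^n(t)\|_{\tilde X}\le C'_{\tilde X}\|\theta_0\|_{\tilde X}\quad\text{for every }\tilde X.\tag{9}$$
Compactness produces a weak solution $\theta$ with the same bounds. Lemma 7 gives uniqueness and Lipschitz dependence on the data in $L^2$.

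For continuity in $X$ we use a frequency weight, as in [KT]. Let $\mathcal K$ be a compact subset of $\{\|f\|_X\le A\}$. Choose $0=J_0<J_1<J_2<\cdots$ such that
$$\|(\omega_jd_j(f))_{j\ge J_i}\|_{\ell^q}\le4^{-i}\qquad\text{for } f\in\mathcal K,\ i\ge1.$$
Set $\tilde\omega_j=2^i\omega_j$ for $J_i\le j<J_{i+1}$. This is a weight, and $\mathcal K$ is bounded in $\tilde X=X^{\tilde\omega}_q$. By (9), so are the solutions with data in $\mathcal K$. The inequality
$$\|f\|_X\le C_i\|f\|_2+2^{-i}\|f\|_{\tilde X}$$
now upgrades $L^2$ continuity, in time and in the datum, to continuity in $X$. Taking $\mathcal K$ to be a convergent sequence with its limit completes the proof. ∎

**Smooth solutions.** For every $p$ satisfying (H), condition (L) holds for $X=H^4$. By Theorem 1 and (9), each datum in $H^\infty=\bigcap_sH^s$ has a maximal solution in $C^1([0,T^*);H^\infty)$, which also satisfies (8).

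We have $V(f)\lesssim(J+1)\|f\|_Z+2^{-J}\|f\|_{H^4}$ for every $J\ge0$, and hence
$$V(f)\lesssim(1+\|f\|_Z)\log(e+\|f\|_{H^4}).$$
Inserting this in (8) with $\tilde X=H^4$ gives the continuation criterion
$$T^*<\infty\ \Longrightarrow\ \sup_{t<T^*}\|\theta(t)\|_Z=\infty.\tag{10}$$

## 5. Proof of Theorem 2

The sequence $p_j/\omega_j$ is bounded, so failure of (L) forces $q>1$. Thus $1<q'<\infty$.

Fix $0<\varepsilon\le1$ and $K\ge1$. We will let an integer $N$ tend to infinity. Unless stated otherwise, constants in this section may depend on $\varepsilon$ and $K$, but not on $N$ or on the indices $n,j$.

### Step 1. Amplitudes

Choose $n_0$ with $2^{n_0-1}e^{-K}\ge\max(z_0,2)$. For $n\ge n_0$ put
$$\bar p_n=\int_{2^n}^{2^{n+1}}p(z)\frac{dz}z,\qquad P=\big\|(\bar p_n/\omega_n)_{n_0\le n<N}\big\|_{\ell^{q'}}.$$
Applying (D) twice gives $p_{n+1}\lesssim\bar p_n$. Hence $\|(p_j/\omega_j)_{j\le N}\|_{\ell^{q'}}\lesssim1+P$. Since (L) fails, $P\to\infty$ as $N\to\infty$. We assume $P\ge1$.

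Define $a_n\ge0$ by
$$\omega_na_n=\varepsilon\Big(\frac{\bar p_n}{\omega_nP}\Big)^{q'-1}\quad(n_0\le n<N),\qquad\omega_Na_N=\varepsilon.$$
Then
$$\|(\omega_na_n)_{n\le N}\|_{\ell^q}\le2\varepsilon,\qquad\sum_{n<N}a_n\bar p_n=\varepsilon P,\qquad\max_{n<N}\omega_na_n\lesssim P^{1-q'}.\tag{11}$$

We will measure errors in $X'=X^{\omega'}_q$, where $\omega'_j=\omega_j$ for $j\le N$ and $\omega'_j=\kappa^{j-N}\omega_N$ for $j>N$. This weight has the same $\kappa$, so (4) holds in $X'$ uniformly in $N$. Also $\omega'\ge\omega$, and $p_j/\omega'_j\lesssim2^{N-j}$ for $j>N$. By (3),
$$\|f\|_X\le\|f\|_{X'},\qquad V(f)\lesssim P\|f\|_{X'}.\tag{12}$$

### Step 2. Strained bubbles

Call a function *odd–odd* if it is odd in each variable. For odd–odd $h\in H^\infty$,
$$\nabla h(0)=0,\qquad Uh(0)=0,\qquad\nabla Uh(0)=\sigma(h)\operatorname{diag}(1,-1),\tag{13}$$
where
$$\sigma(h)=-(2\pi)^{-2}\int\xi_1\xi_2\,m(\xi)\hat h(\xi)\,d\xi.$$

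Fix a smooth $\rho\ge0$ supported in $[1/2,4]$, with $\rho=1$ on $[1,2]$. Define the real odd–odd Schwartz function $\phi$ by $\hat\phi(\xi)=-\xi_1\xi_2\,\rho(|\xi|)$. Let $D_\lambda=\operatorname{diag}(e^\lambda,e^{-\lambda})$. A change of variables gives
$$F_n(\lambda):=\sigma\big(2^{-\beta n}\phi(2^nD_{-\lambda}\,\cdot)\big)=(2\pi)^{-2}\int\xi_1^2\xi_2^2\,|\xi|^{\beta-2}\,p(2^n|\xi|)\,\rho(|D_\lambda\xi|)\,d\xi.$$

We claim that
$$F_n(\lambda)\ge c_K\,\bar p_n\qquad\text{for }|\lambda|\le K,\ n\ge n_0,\tag{14}$$
with $c_K>0$. The integrand is nonnegative by the choice of $n_0$. The unit vector $\vartheta_\lambda=(1,e^\lambda)/\sqrt{1+e^{2\lambda}}$ lies off the axes and satisfies $|D_\lambda\vartheta_\lambda|=1$. So the continuous function
$$(z,\lambda)\mapsto\int_{S^1}\vartheta_1^2\vartheta_2^2\,\rho(z|D_\lambda\vartheta|)\,d\vartheta$$
is positive on the compact set $[1,2]\times[-K,K]$. Integrating over $1\le|\xi|\le2$ in polar coordinates proves (14).

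For $n_0\le n\le N$, define successively
$$\lambda_n(t)=\int_0^t\sum_{n_0\le l<n}a_lF_l(\lambda_l(t'))\,dt',\qquad f_n(t,x)=a_n2^{-\beta n}\phi\big(2^nD_{-\lambda_n(t)}x\big).$$
Put $f_{<n}=\sum_{l<n}f_l$ and $v=\sum_{n\le N}f_n$. By construction,
$$\partial_tf_n+\sigma(f_{<n})\,(x_1,-x_2)\cdot\nabla f_n=0.\tag{15}$$
Thus each bubble is carried by the linear part of the velocity of the larger bubbles.

As long as $\max_n|\lambda_n|\le K$, (14) and (11) give $0\le\lambda_n\le\lambda_N$ and $\dot\lambda_N\ge c_K\varepsilon P$. So there is a time $t_*$ such that
$$t_*\lesssim P^{-1},\qquad\lambda_N(t_*)=K,\qquad0\le\lambda_n\le K\ \text{ on }[0,t_*].\tag{16}$$

By (11) and the bounded overlap of the spectra at time zero,
$$\|v(0)\|_X\le C_1\varepsilon,\tag{17}$$
where $C_1$ does not depend on $\varepsilon$, $K$ or $N$.

### Step 3. The residual is bounded uniformly in $N$

Let $0\le t\le t_*$. The spectrum of $f_n$ lies in $\{e^{-K}2^{n-1}\le|\xi|\le e^K2^{n+2}\}$. Scaling and Plancherel's theorem give, for $0\le i,k\le2$,
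$$\big\||x|^i\nabla^kf_n\big\|_2\lesssim a_n2^{(k-i-1-\beta)n},\qquad\big\||x|\,Uf_n\big\|_2\lesssim a_n2^{-3n}.\tag{18}$$
The second bound uses one derivative of $m$, which (H) provides.

We use the following summation rule. Suppose that $h_n$, for $n_0\le n\le N$, has spectrum in $\{|\xi|\lesssim2^n\}$ and satisfies $\|h_n\|_2\lesssim a_n2^{-(1+\beta)n}$. Then
$$\omega'_j\,d_j\Big(\sum_nh_n\Big)\lesssim\sum_{n\ge j-C}2^{(1+\beta)(j-n)}\omega_na_n,$$
so $\|\sum_nh_n\|_{X'}\lesssim1$ by (11). In particular,
$$\|v\|_{X'}+\|f_{<n}\|_{X'}\lesssim1.\tag{19}$$

By (15), the residual $R=\partial_tv+\mathcal N(v,v)$ equals $\sum_nR_n$, where
$$R_n=\big(Uf_{<n}-\sigma(f_{<n})(x_1,-x_2)\big)\cdot\nabla f_n+Uf_n\cdot\nabla f_{<n}+Uf_n\cdot\nabla f_n.$$
Taylor's formula, together with (13), (2) and (19), gives
$$\big|Uf_{<n}(x)-\sigma(f_{<n})(x_1,-x_2)\big|\lesssim2^n|x|^2,\qquad|\nabla f_{<n}(x)|\lesssim2^{(2-\beta)n}|x|.$$
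Also $\|Uf_n\|_\infty\lesssim2^{-n}$ by (2). Using (18), each of the three terms of $R_n$ has $L^2$ norm at most $Ca_n2^{-(1+\beta)n}$. The spectrum of $R_n$ lies in $\{|\xi|\lesssim2^n\}$, so the summation rule yields
$$\|R(t)\|_{X'}\lesssim1.\tag{20}$$

### Step 4. Stability

Let $\theta$ be the maximal smooth solution with datum $v(0)$. Equation (1) is invariant under $\theta\mapsto-\theta(-x_1,x_2)$ and $\theta\mapsto-\theta(x_1,-x_2)$, so $\theta$ is odd–odd by uniqueness. The difference $w=\theta-v$ is also odd–odd, and
$$\partial_tw+\mathcal B(v,w)+\mathcal N(w,w)=-R,\qquad w(0)=0.$$
For $t\le t_*$ with $t<T^*$, Lemma 5 gives
$$\|\Delta_jw(t)\|_2\lesssim\int_0^t\Big[\big(V(v)+V(w)\big)\Sigma_j(w)+\|\Delta_j\mathcal B(S_{j-4}w,v)\|_2+\|\Delta_jR\|_2\Big]dt'.\tag{21}$$

For general $v$, the middle term would lose a derivative. Here it does not, because the bubbles concentrate at the origin, where the low-frequency factors vanish.

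Indeed, $\Delta_j\mathcal B(S_{j-4}w,f_n)=0$ unless $|n-j|\le C$. For such $n$, the function $h=S_{j-4}w$ satisfies, by (13), (2) and (3),
$$|Uh(x)|\lesssim V(w)|x|,\qquad|\nabla h(x)|\lesssim2^{(2-\beta)n}V(w)|x|.$$
By (18), $\|\mathcal B(h,f_n)\|_2\lesssim V(w)\,a_n2^{-(1+\beta)n}$. Consequently
$$\omega'_j2^{(1+\beta)j}\|\Delta_j\mathcal B(S_{j-4}w,v)\|_2\lesssim V(w)\sum_{|n-j|\le C}\omega_na_n,$$
and the $\ell^q$ norm of this sequence is at most $CV(w)$.

Multiply (21) by $\omega'_j2^{(1+\beta)j}$ and take the $\ell^q$ norm. By (4), (12), (19) and (20), the continuous function $y(t)=\|w(t)\|_{X'}$ satisfies
$$y(t)\le C\int_0^t\big(P(y+y^2)+1\big)\,dt'.$$
As long as $y\le1$, Gronwall's inequality and (16) give
$$y(t)\le Ct_*e^{2CPt_*}\lesssim P^{-1}.$$
For large $N$ this bound is less than $1/2$, so it persists for all $t\le t_*$ with $t<T^*$. Then $\theta$ is bounded in $Z$ at those times, and (10) forces $T^*>t_*$. We conclude that
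$$\sup_{t\le t_*}\|\theta(t)-v(t)\|_X\lesssim P^{-1}.\tag{22}$$

### Step 5. Inflation

The bounded overlap of the spectra and (11) give $\|f_{<N}\|_Y\lesssim P^{1-q'}$. Together with (22), this shows that
$$\|\theta(t_*)-f_N(t_*)\|_Y\to0\qquad\text{as }N\to\infty.\tag{23}$$

In the rest of this step, constants do not depend on $\varepsilon$, $K$ or $N$. At time $t_*$, write $f_N=S_Nf_N+\sum_{j>N}\Delta_jf_N$. Only indices with $2^j\le8e^K2^N$ occur. Since $\beta<2$ and $\omega_j\ge\omega_N$ for $j>N$, Bernstein's inequality gives
$$a_N2^{(2-\beta)N}e^{2K}\|\partial_2^2\phi\|_\infty=\|\partial_2^2f_N\|_\infty\le Ca_N2^{(2-\beta)N}+C(2^Ne^K)^{2-\beta}\omega_N^{-1}\|f_N\|_Y.$$
Because $\omega_Na_N=\varepsilon$, it follows that
$$\|f_N(t_*)\|_Y\ge\varepsilon\big(c_2e^{\beta K}-1\big),\qquad c_2>0.\tag{24}$$

Given $\delta>0$, first choose $\varepsilon$ with $C_1\varepsilon<\delta$. Next choose $K$ so that the right side of (24) exceeds $2/\delta$. Finally take $N$ large. Then (16), (17) and (23) prove assertion 1.

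### Step 6. Assertions 2 and 3

Apply Lemma 8 with $\mathcal X=X$ and $\mathcal Y=Y$. If $\delta<1/k$, the datum of assertion 1 is not in $E_k$: by Lemma 7, a weak solution bounded in $Y$ would agree with the smooth one on $[0,t_*]$. So $0$ is not an interior point of any $E_k$, and assertion 2 follows.

Now let $f\in X$ and $\delta>0$. Choose $k>1/\delta$ so large that $\|h\|_X\le1/\delta$ implies $\|h\|_Y\le k$. The space $C_c^\infty$ is dense in $X$, and $E_k$ is closed and nowhere dense. So there is $\theta_0\in C_c^\infty\setminus E_k$ with $\|\theta_0-f\|_X<\delta$.

If its solution satisfied $\|\theta(t)\|_X\le1/\delta$ for all $t<\min(\delta,T^*)$, then (10) would give $T^*>\delta$, and hence $\theta_0\in E_k$. This contradiction proves assertion 3. ∎

## 6. Proof of Theorem 3

We use Lemma 8 with $\mathcal Y=B^s_{r,\infty}$. Fix $k\in\mathbb N$ and $\delta>0$. It suffices to find a datum outside $E_k$ whose $\mathcal X$ norm is at most $C_{\mathcal X}\delta$. Note that $L^2\cap B^s_{r,1}\subset\mathcal X$.

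### Step 1. Linear growth in $L^r$

Let $h(\xi)=\xi_1|\xi|^{\beta-2}$. Since $h$ is odd, $e^{i\tau h(D)}$ preserves real functions. For $\xi_1>0$,
$$\partial_1^2h(\xi_1,0)=(\beta-1)(\beta-2)\xi_1^{\beta-3}\ne0.$$
Choose a real $\psi_0\ne0$ whose Fourier transform is smooth and supported in small discs about $\pm(7/8,0)$ on which $\partial_1^2h\neq0$. Van der Corput's lemma in the variable $\xi_1$ gives
$$\|e^{i\tau h(D)}\psi_0\|_\infty\lesssim|\tau|^{-1/2},$$
while the $L^2$ norm is constant. By Hölder's inequality, as $|\tau|\to\infty$ the $L^r$ norm tends to infinity if $r<2$, and to zero if $r>2$.

Take $\tau>0$ large. Let $\psi$ be a suitable multiple of $\psi_0$ if $r<2$, and of $e^{-i\tau h(D)}\psi_0$ if $r>2$. Then
$$\hat\psi\in C_c^\infty\big(\{3/4<|\xi|<1\}\big),\qquad\|\psi\|_r<\delta,\qquad\|e^{i\tau h(D)}\psi\|_r>k.\tag{25}$$

### Step 2. An approximate solution

Choose a Schwartz function $g_0$ with $\|g_0\|_{\mathcal X}<\delta$ and $\nabla g_0(0)=(0,\gamma)$, where $\gamma>0$. Let $g$ be its smooth solution on a short closed time interval. Let $\bar x(t)$ solve $\dot{\bar x}=Ug(t,\bar x)$ with $\bar x(0)=0$. From now on, constants may depend on $g$, $\psi$ and $\tau$, but not on the large integer $n$.

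Put
$$\Omega=\gamma2^{(\beta-1)n}p(2^n),\qquad t_n=\tau/\Omega,\qquad h_n(\xi)=h(\xi)\frac{p(2^n|\xi|)}{p(2^n)}.$$
The assumption $zp'/p\to0$ has two consequences. First, $h_n\to h$ in $C^1$ on compact subsets of $\mathbb R^2\setminus\{0\}$. Second, $p(2^n)=2^{o(n)}$, so $t_n\to0$.

Let $A=2^{(2/r-s)n}$ and $\alpha=2^{-n}A$, so that $\alpha\le2^{-(1+\beta)n}$. For $0\le t\le t_n$, define
$$f(t,x)=A\,\big(e^{i\Omega th_n(D)}\psi\big)\big(2^n(x-\bar x(t))\big).$$
Then $\Delta_nf=f$, and all other dyadic blocks of $f$ vanish. Since $(Uf)_2=-\partial_1m(D)f$, we have
$$\partial_tf+\dot{\bar x}\cdot\nabla f+Uf\cdot\nabla g_0(0)=0.$$
So $v=g+f$ has residual
$$R=\partial_tv+\mathcal N(v,v)=(Ug-\dot{\bar x})\cdot\nabla f+Uf\cdot\big(\nabla g-\nabla g_0(0)\big)+Uf\cdot\nabla f.$$

The functions $e^{i\Omega th_n}\hat\psi$ are bounded in $C^1$ and have a fixed compact support. Plancherel's theorem and (2) therefore give
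$$\big\||x-\bar x|\nabla f\big\|_2+\big\||x-\bar x|Uf\big\|_2\lesssim\alpha,\qquad\|Uf\|_2\lesssim\Omega\alpha,\qquad\|Uf\cdot\nabla f\|_2\lesssim2^{(1+\beta)n}\alpha^2\le\alpha.$$
Since $g$ is smooth,
$$|Ug-\dot{\bar x}|\lesssim|x-\bar x|,\qquad|\nabla g-\nabla g_0(0)|\lesssim t+|x-\bar x|.$$
Using $\Omega t\le\tau$, we obtain $\|R\|_2\lesssim\alpha$ on $[0,t_n]$. We also have $\|v\|_Z\lesssim1$.

Finally, $\|f(0)\|_{B^s_{r,1}}=\|\psi\|_r<\delta$ and $\|f(0)\|_2\to0$. Thus $\|v(0)\|_{\mathcal X}\le C_{\mathcal X}\delta$ for large $n$.

### Step 3. Conclusion

Suppose that $v(0)\in E_k$ for all large $n$, and let $\theta$ be the corresponding weak solution. Lemma 7 gives
$$\|\theta(t_n)-v(t_n)\|_2\lesssim t_n\alpha=o(\alpha).$$
Also $\|\Delta_ng(t_n)\|_2=o(\alpha)$, because $g$ is bounded in every Sobolev space $H^{s'}$. Hence
$$W_n(y):=A^{-1}(\Delta_n\theta)\big(t_n,\bar x(t_n)+2^{-n}y\big)$$
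converges to $e^{i\tau h(D)}\psi$ in $L^2$.

On the other hand, $\|W_n\|_r=2^{sn}\|\Delta_n\theta(t_n)\|_r\le k$. Passing to an almost everywhere convergent subsequence gives $\|e^{i\tau h(D)}\psi\|_r\le k$, which contradicts (25).

So $v(0)\notin E_k$ for arbitrarily large $n$. Therefore $0$ is not an interior point of $E_k$, and Lemma 8 completes the proof. ∎
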